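# A parity proof of the Erdős–Szemerédi sunflower conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, He and Lee recently proved that a family of subsets of $[n]$ with no $k$-sunflower has at most $3(2-1/(16k^3))^n$ members. We give a self-contained proof of about one page. It works directly with sets and uses a parity count, a linear dependence modulo 2, and a random partition. It also gives a stronger bound: the saving in the base has order $1/k^2$ instead of $1/k^3$. For $k=3$ the base is $15/8$, which is below the Naslund–Sawin base $1.889\ldots$.

## 1. Introduction

A *$k$-sunflower* is a collection of $k$ distinct sets whose pairwise intersections are all equal. Erdős and Szemerédi [8] conjectured that, for each $k\ge3$, a family $\mathcal F\subseteq 2^{[n]}$ with no $k$-sunflower is exponentially smaller than $2^n$.

**Previous results.** The case $k=3$ follows from the cap-set work of Croot, Lev and Pach [5] and Ellenberg and Gijswijt [7], through a reduction of Alon, Shpilka and Umans [2]. Naslund and Sawin [11] proved this case directly, with base $3/2^{2/3}=1.889\ldots$. Ahmadi and Norouzi [1] improved the polynomial factor in that bound. For large $k$, Deuber, Erdős, Gunderson, Kostochka and Meyer [6] constructed families with no $k$-sunflower of size at least $(2-O(\log\log k)/k)^n$.

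The full conjecture was proved in October 2026.

**Theorem 1** (Bucić, He and Lee [4]). *Let $k\ge3$ and $n\ge1$. If $\mathcal F\subseteq2^{[n]}$ contains no $k$-sunflower, then*
$$|\mathcal F|\le 3\Bigl(2-\frac1{16k^3}\Bigr)^n .$$

Theirs is the only proof for general $k$ that we know of. It first bounds sunflower-free sets of vectors over a large alphabet, using a test function built by recursive interpolation. It then transfers that bound to set families.

**What is new.** We give a shorter, direct proof, which needs no vectors, interpolation or transfer step. It yields the following stronger statement.

**Theorem 2.** *Let $k\ge3$ and $n\ge1$. Put $m=k-1$ and $\theta=(1-1/m)^{m-1}$, so that $1/e<\theta\le1/2$. If $\mathcal F\subseteq2^{[n]}$ contains no $k$-sunflower, then*
$$|\mathcal F|\le 2m\Bigl(2-\frac{\theta}{m^2}\Bigr)^n .$$

For $k=3$ the bound is $4(15/8)^n$. To our knowledge, Theorem 2 improves the best known base for every $k\ge3$.

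Section 2 contains the complete proof of Theorems 1 and 2 and uses no cited result. Section 3 compares it with [4] and credits the ideas it borrows. Section 4 records two by-products that the main proof does not need.

## 2. The proof

Throughout, $m=k-1$, $\lambda=1-1/m$ and $\theta=\lambda^{m-1}$. All sets and families are finite.

Call a family *even* if all its members have the same size $s$, and every set $T$ with $|T|\le\lambda s$ is contained in an even number of its members. Say that $A$ is *lonely* in a family $\mathcal G$ if $A\in\mathcal G$ but $A$ belongs to no even subfamily of $\mathcal G$.

**Lemma 3.** *If $A$ belongs to each of the even families $\mathcal H_1,\dots,\mathcal H_m$, then there are $B_i\in\mathcal H_i$ with*
$$B_1\cap A=\dots=B_m\cap A\ne A .$$

*Proof.* Let $s=|A|$. Let $N$ be the number of tuples $(B_1,\dots,B_m)\in\mathcal H_1\times\dots\times\mathcal H_m$ for which the sets $B_i\cap A$ are all equal. Every $B_i$ has size $s$, so exactly one tuple has all $B_i\cap A=A$, namely $(A,\dots,A)$. It therefore suffices to show that $N$ is even.

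Put $x_{ia}=1$ if $a\in B_i$ and $x_{ia}=0$ otherwise. Over $\mathbb F_2$, the polynomial
$$P=\prod_{a\in A}\Bigl(\prod_{i=1}^m x_{ia}+\prod_{i=1}^m(1+x_{ia})\Bigr)$$
equals $1$ if each $a\in A$ lies in all or none of the $B_i$, and equals $0$ otherwise. So the sum of $P$ over all tuples is $N$ modulo 2.

In each bracket the two terms of degree $m$ cancel. Hence every monomial of $P$ has the form $\prod_i\prod_{a\in T_i}x_{ia}$ with $|T_1|+\dots+|T_m|\le(m-1)s$. The sum of this monomial over all tuples is
$$\prod_{i=1}^m\bigl|\{B\in\mathcal H_i:T_i\subseteq B\}\bigr| .$$
This product is even, because $|T_i|\le\lambda s$ for some $i$. ∎

**Lemma 4.** *The number of lonely sets of size $s$ in a family $\mathcal G$ is at most the number of sets $T$ that have $|T|\le\lambda s$ and are contained in some member of $\mathcal G$.*

*Proof.* Let $\mathcal T$ be the collection of these sets $T$. To each lonely set $A$ of size $s$, assign the vector $(\mathbf 1_{T\subseteq A})_{T\in\mathcal T}\in\mathbb F_2^{\mathcal T}$. If there were more than $|\mathcal T|$ such sets, some nonempty collection of them would have vectors summing to zero. That collection would be an even subfamily of $\mathcal G$, so its members would not be lonely. ∎

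**Proof of Theorem 2.** Partition $[n]$ at random into sets $R,A,W_1,\dots,W_m$. Each element independently goes to

- $R$ with probability $(m-\theta)/(2m)$,
- $A$ with probability $\theta/(2m)$,
- each $W_i$ with probability $1/(2m)$.

Then $R\cup A$ is a uniformly random subset of $[n]$. Define
$$\mathcal G_i=\{B\subseteq A\cup W_i:\ R\cup B\in\mathcal F\}.$$
We claim that
$$\text{if } R\cup A\in\mathcal F,\text{ then $A$ is lonely in at least one of }\mathcal G_1,\dots,\mathcal G_m. \tag{1}$$
Otherwise $A$ belongs to an even subfamily of every $\mathcal G_i$. Lemma 3 then gives a set $K\subsetneq A$ and sets $B_i\in\mathcal G_i$ with $|B_i|=|A|$ and $B_i\cap A=K$. The sets $A\setminus K,\ B_1\setminus K,\dots,B_m\setminus K$ are nonempty, and they lie in the disjoint sets $A,W_1,\dots,W_m$ respectively. So $R\cup A,\ R\cup B_1,\dots,R\cup B_m$ form a $k$-sunflower in $\mathcal F$, a contradiction.

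By (1) and symmetry,
$$|\mathcal F|/2^n\le m\cdot\Pr(A\text{ is lonely in }\mathcal G_1). \tag{2}$$

Put $Y=A\cup W_1$ and $Z=W_2\cup\dots\cup W_m$. A given outcome of $(R,Y,Z,A)$ has probability
$$(2m)^{-n}\,(m-\theta)^{|R|}\,(m-1)^{|Z|}\,\theta^{|A|}.$$
The family $\mathcal G_1\subseteq 2^Y$ depends only on $R$ and $Y$. For fixed $R,Y,Z$, Lemma 4 therefore gives
$$\sum_{A\text{ lonely in }\mathcal G_1}\theta^{|A|}\ \le\ \sum_{T\subseteq Y}\ \sum_{s\ge|T|/\lambda}\theta^s\ \le\ 2\sum_{T\subseteq Y}\theta^{|T|/\lambda}\ =\ 2(1+\lambda\theta)^{|Y|},$$
where we used $\theta\le1/2$ and $\theta^{1/\lambda}=\lambda^m=\lambda\theta$. Summing over all ordered partitions $(R,Y,Z)$ of $[n]$, we get
$$\Pr(A\text{ is lonely in }\mathcal G_1)\le 2\left(\frac{(m-\theta)+(m-1)+(1+\lambda\theta)}{2m}\right)^n=2\Bigl(1-\frac{\theta}{2m^2}\Bigr)^n .$$
Together with (2), this proves the theorem. ∎

**Proof of Theorem 1.** Multiply the bound of Theorem 2 by $m-1$ copies of the trivial bound $|\mathcal F|\le2^n$. The AM–GM inequality and $2m\le2^m$ give
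$$|\mathcal F|^m\le 2m\Bigl(2^{m-1}\Bigl(2-\frac\theta{m^2}\Bigr)\Bigr)^n\le 2^m\Bigl(2-\frac{\theta}{m^3}\Bigr)^{mn}.$$
Thus $|\mathcal F|\le2(2-\theta/m^3)^n$ for every $n\ge1$, and $\theta/m^3>1/(16k^3)$. ∎

## 3. Comparison and credit

Finding a sunflower through a given set $A$ involves two tasks. The other $k-1$ sets must meet $A$ in the same proper subset, and they must be pairwise disjoint outside $A$.

In [4], one test function performs both tasks. That function is constructed over an alphabet of size $16k^2$ by an induction with $k-1$ interpolation steps. Its coefficients are then expanded by Lagrange interpolation, and the resulting dimension is estimated by a Chernoff bound. A separate reduction, carried out for each set size, returns from vectors to sets. Working directly with sets in this way faces a known obstacle: Karingula and Lovett [10] showed that, for $k\ge4$, every tensor whose support is exactly the sunflower relation on the Boolean cube has full slice rank.

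Our proof separates the two tasks. Disjointness outside $A$ is automatic, because the $i$-th set is sought inside $A\cup W_i$. The algebra only has to produce equal intersections with $A$, and the explicit polynomial $P$ does this. The separation works because Lemma 3 allows $m$ *different* even families, which need only share the member $A$.

Several ingredients come from earlier work.

- The observation that each monomial has low degree in some block of variables is the basic step of the cap-set method [5, 7, 11].
- Fixing one member and summing the other $k-1$ against a linear dependence appears in [4, Lemma 3], which refines Tao's slice-rank lemma [12]. There the same dependence is used in every variable. A fixed common part $R$ also appears in the reduction of [4].
- Finding a second solution by parity is the idea behind the Chevalley–Warning theorem.
- Even families are null designs modulo 2; for null designs see Frankl and Pach [9].
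- Reserving a random part for each petal, and counting pairs $(A,W)$ through their union $A\cup W$, follow Alweiss, Lovett, Wu and Zhang [3].

## 4. Two by-products

The proof of (1) used only that $R,A,W_1,\dots,W_m$ are pairwise disjoint. Other distributions on these sets give further results.

### The vector theorem

A $k$-sunflower in $[D]^n$ consists of $k$ distinct vectors whose entries in each coordinate are all equal or pairwise distinct. The next statement recovers [4, Theorem 2], with $em^2$ in place of the larger constant $4k^2$.

**Proposition 5.** *If $V\subseteq[D]^n$ contains no $k$-sunflower, then $|V|\le\bigl((em^2)^{1/m}D^{1-1/m}\bigr)^n$.*

*Proof.* We may assume $D>em^2$, since otherwise the bound is trivial. Identify a vector $x$ with the set $\{(j,x_j):j\in[n]\}$, which has one point in each row $\{j\}\times[D]$. Then $V$ becomes a set family with no $k$-sunflower.

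Let $q=\lceil D/m\rceil$, so that $q>m$ and $1+m(q-1)\le D$. In each row, independently and uniformly, choose one point and $m$ disjoint sets of $q-1$ other points. Taking unions over the rows gives disjoint sets $A,W_1,\dots,W_m$. Take $R=\varnothing$.

Given $Y=A\cup W_1$, the set $A$ is uniform among the $q^n$ subsets of $Y$ with one point in each row. Each set $T$ counted in Lemma 4 for $\mathcal G_1$ lies in $Y$, has at most one point in each row, and misses at least $n/m$ rows. So (1) and Lemma 4 give
$$\frac{|V|}{D^n}\le m\sum_{j\ge n/m}\binom nj q^{-j}\le m\Bigl(\frac mq\Bigr)^{n/m}\Bigl(1+\frac1m\Bigr)^n\le m\Bigl(\frac{em^2}{D}\Bigr)^{n/m}.$$

It remains to remove the leading factor $m$. The Cartesian power $V^t\subseteq[D]^{tn}$ has no $k$-sunflower. Indeed, such a sunflower would have pairwise distinct entries in some coordinate, and its restriction to the block containing that coordinate would be a $k$-sunflower in $V$. Apply the last bound to $V^t$, take $t$-th roots, and let $t\to\infty$. ∎

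### A smaller base for three petals

**Proposition 6.** *If $\mathcal F\subseteq2^{[n]}$ contains no $3$-sunflower, then $|\mathcal F|=O\bigl((1+\sqrt3/2)^n\bigr)=O(1.867^n)$.*

*Proof.* At most $(4/3^{3/4})^n<1.76^n$ subsets of $[n]$ have size below $n/4$, so we may ignore them. For $w\ge n/4$, let $\mathcal F_w$ consist of the members of $\mathcal F$ of size $w$. Put $t=\lfloor(n-w)/6\rfloor$, so that $2t\le w$.

Choose disjoint sets $R,A,W_1,W_2\subseteq[n]$ of sizes $w-2t,\,2t,\,3t,\,3t$ uniformly at random. Then $R\cup A$ is a uniform $w$-set. Given $R$ and $Y=A\cup W_1$, the set $A$ is a uniform $2t$-subset of $Y$. By (1), Lemma 4 and Stirling's formula,
$$\frac{|\mathcal F_w|}{\binom nw}\le\frac{2\sum_{j\le t}\binom{5t}{j}}{\binom{5t}{2t}}=O\bigl((27/64)^t\bigr)=O\bigl((\sqrt3/2)^{n-w}\bigr),$$
with absolute implied constants. Multiply by $\binom nw$ and sum over $w$ using the binomial theorem. ∎
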